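\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
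\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invariant $G_2$-structures for arbitrary Lie groups]
{Homogeneous spaces of arbitrary Lie groups with invariant $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Munir classified the homogeneous spaces $G/H$ of compact Lie groups which carry an invariant $G_2$- or $\tilde G_2$-structure. We remove the hypothesis that $G$ is compact. For $\tilde G_2$-structures we prove that a homogeneous manifold of finite volume is compact and has compact connected automorphism group. This completes the classification of compact homogeneous $\tilde G_2$-manifolds. For $G_2$-structures we determine, up to coverings, all homogeneous manifolds with non-discrete isotropy, with no assumption on $G$ or on $G/H$. Examples show that the compactness theorem fails in cohomogeneity one.
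\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $G_2$-structure on a 7-manifold $M$ is given by a definite 3-form, and a structure of the split type $\tilde G_2$ by an indefinite stable 3-form. Such a form $\phi$ determines a volume form and a metric, which is Riemannian in the first case and of signature $(3,4)$ in the second. The homogeneous spaces $G/H$ of \emph{compact} connected Lie groups with an invariant structure of either type were classified by L\^e and Munir \cite{LM}. The definite case was treated independently, up to coverings, by Reidegeld \cite{Rei}. The introduction of \cite{LM} ends with the problem of allowing $G$ to be any Lie group.

In the split case this problem arises already for compact $M$, because the isometry group of a compact pseudo-Riemannian manifold can be non-compact. Globke \cite{Glo} proved that a compact homogeneous $\tilde G_2$-manifold is a torus if the structure is torsion-free and $G$ has no compact simple factor. Baues, Globke and Zeghib \cite{BGZ} developed a structure theory for pseudo-Riemannian homogeneous spaces of finite volume, with a classification in index at most two. They also proved a compactness theorem in pseudo-Hermitian geometry \cite{BGZ2}. In the definite case, Podest\`a and Raffero \cite{PR} examined homogeneous spaces of reductive groups and classified those with a closed invariant structure. In dimension six, Fino, Sferruzza and Tolcachier \cite{FST} listed the non-compact homogeneous spaces of reductive groups with an invariant $SU(3)$-structure, apart from spaces of group type.

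In this note we prove two theorems. The first, Theorem \ref{thmA}, states that a homogeneous $\tilde G_2$-manifold of finite volume is compact and that the identity component of its automorphism group is compact. No condition on the torsion or on the transitive group is needed. Thus the classification for compact groups accounts for all homogeneous $\tilde G_2$-manifolds of finite volume. The second, Theorem \ref{thmB}, solves the problem for $G_2$-structures up to coverings. A simply connected homogeneous $G_2$-manifold either belongs to one of the 24 rows of Table 1, or is a Lie group with a left-invariant structure, on which the isotropy group acts by automorphisms. Every 7-dimensional Lie group occurs with trivial isotropy, and those which occur with non-discrete isotropy are listed in Table 2. The same theorem covers $\tilde G_2$-structures with compact isotropy.

The note is organized as follows. Section 2 contains the algebraic facts about $\tilde G_2$ and $G_2$ that we use. In section 3 we treat $\tilde G_2$-structures of finite volume, and in section 4 arbitrary homogeneous $G_2$-structures. In section 5 we give examples showing that Theorem \ref{thmA} is sharp.

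Let us indicate the methods. In section 3, Poincar\'e recurrence and an invariance theorem from \cite{BGZ} turn the non-compact part of $G$ into nilpotent elements of $\tilde\fg_2$. We show that $\tilde \fg_2$ has too few elements of rank two to accommodate them. In section 4 we choose a Levi decomposition invariant under the isotropy algebra, and distribute the summands of the isotropy representation between the Levi factor and the radical.

We do not classify $\tilde G_2$-structures which have both infinite volume and non-compact isotropy. This part of the problem of L\^e and Munir is left open.

\section{The groups $\tilde G_2$ and $G_2$}

\subsection{The group $\tilde G_2$ and elements of rank two}

Let $\phi$ be a stable 3-form on a real or complex vector space $V$ of dimension 7, with metric $\la\,,\ra$ and cross product $\times$. In this subsection $\fg_\phi$ denotes the annihilator of $\phi$ in $\gl(V)$. We identify $\so(V)$ with $\Lambda^2V$ by $(x\wedge y)v=\la x,v\ra y-\la y,v\ra x$. The following facts are standard, see \cite{Br1,Br2}. The form $\iota_v\phi\wedge\iota_w\phi\wedge\phi$ is $\la v,w\ra$ times a fixed volume form. The algebra $\fg_\phi$ is the kernel of the map $x\wedge y\mapsto x\times y$. Finally,
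\begin{equation}\label{cross}
x\times(x\times y)=\pm\big(\la x,x\ra y-\la x,y\ra x\big).
\end{equation}

A version of part (ii) of the next lemma, and the nilpotent case of Lemma \ref{solv}, were obtained by Globke \cite{Glo} by other arguments.

\begin{lemma}\label{rank2}
(i) If $0\ne x\wedge y\in\fg_\phi$, then $x$ and $y$ span a totally null plane. In particular, no semisimple element of $\fg_\phi$ has rank $2$.

(ii) Let $E\subset\fg_\phi$ be a linear subspace whose elements have rank at most $2$. Then $\dim E\le2$, and $E=z\wedge U$ for a vector $z$ and a subspace $U$. This applies if all elements of $E$ have square zero.
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{cross}), since $x\times y=0$.

The planes of the nonzero elements of $E$ meet pairwise, so they contain a common line or lie in a common 3-space. It therefore suffices to exclude $E=z\wedge U$ with $\dim E=3$, and $E=\Lambda^2N$ with $\dim N=3$. In the first case (i) gives a totally null 4-space, which does not exist. In the second case $\phi(N,N,\cdot)=0$. Extend a basis of $N$ to a basis of $V$, and let $v\in N$, $w\in V$. The monomials of $\iota_v\phi$ contain none of the three coordinates along $N$, and those of $\iota_w\phi$ and $\phi$ contain at most one. Hence $\la v,w\ra=0$ for all $w$, a contradiction.

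A skew map of square zero has even rank and totally null image, so its rank is at most 2.
\end{proof}

\begin{lemma}\label{solv}
Suppose that $V$ is a solvable Lie algebra, that $\ad V\subset\so(V)$, and that every nilpotent element of $\ad V$ lies in $\fg_\phi$. Then $V$ is abelian.
\end{lemma}

\begin{proof}
The ad-nilpotent elements form the nilradical, so the hypotheses persist under complexification, and we work over $\C$. Suppose that $V$ is not abelian, and let $\fj$ be a maximal abelian ideal. By Lie's theorem $\fj$ is its own centralizer, so $\ad\fj\neq0$. The elements of $\ad\fj$ have square zero. By Lemma \ref{rank2}, $\ad\fj=z\wedge U$ has dimension $d\in\{1,2\}$. The common kernel of these maps is $\fj$, so $\dim\fj=6-d$, and the center of $V$ has dimension $6-2d$.

Write $\ad X=\iota_X\om$ with $\om\in\Lambda^3V$. The smallest subspace $S$ with $\om\in\Lambda^3S$ is the orthogonal complement of the center, so $\dim S=2d+1$. Note that $y\wedge x$ is nilpotent whenever $y$ is null and $x\perp y$.

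If $d=1$, then $\ad V=\Lambda^2S$. The space $S$ contains a totally null plane, so there is $0\ne y\in S\cap S^\perp$. Then $y\wedge S\subset\fg_\phi$, and $S$ is totally null by Lemma \ref{rank2}(i). Hence $\Lambda^2S\subset\fg_\phi$, contrary to Lemma \ref{rank2}(ii).

If $d=2$, then $\om$ is dual to a 2-form of rank 4 on $S$. So $\om=y\wedge\psi$, where $\psi$ has rank 4 modulo $y$, and $\ad V=\C\psi+y\wedge S$. The elements of rank 2 in this space lie in $y\wedge S$. One of them belongs to $\fg_\phi$, so $y$ is null. Now $y\wedge(S\cap y^\perp)$ has dimension at least 3 and consists of nilpotent elements of $\ad V$. This again contradicts Lemma \ref{rank2}(ii).
\end{proof}

\subsection{The group $G_2$ and its subalgebras}

We call an endomorphism \emph{elliptic} if it is semisimple with imaginary eigenvalues $\pm ia$, and we call the numbers $\pm a$ its \emph{weights}. An endomorphism of $\R^7$ has weights $(a,b,c)$ if its eigenvalues are $0,\pm ia,\pm ib,\pm ic$. We use the same language for abelian algebras of elliptic endomorphisms.

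As in \cite{LM}, let $\so(4)_{3,4}=\su(2)_{0,4}\oplus\su(2)_{3,4}$ act on $V=\HH\oplus\R^3$. The first ideal acts on $\HH$ by left multiplication and trivially on $\R^3$. The second acts on $\HH$ by right multiplication and on $\R^3$ by the adjoint representation. This is a subalgebra of $\fg_2$ and a maximal compact subalgebra of $\tilde\fg_2$.

\begin{lemma}[{\cite[\S4.1]{LM}, \cite[Theorem 4.1]{Rei}}]\label{sub}
The nonzero subalgebras $\fh\subset\fg_2$ are, up to conjugacy, the following.
\begin{enumerate}
\item $\fh=\R$, with weights $(a,b,c)$, $a+b+c=0$. Either $abc\neq0$ (the regular case), or a generator has weights $(1,1,0)$ (the singular case).
\item $\fh=\R^2$, with pairwise independent weights $a,b,c\in\fh^*$, $a+b+c=0$.
\item $\fh=\su(2)_{0,4}\oplus\fh_1$, where $\fh_1\subset\su(2)_{3,4}$ is $0$, $\fu(1)$ or $\su(2)$.
\item $\fh=\su(2)_{3,4}\oplus\fh_1$, where $\fh_1\subset\su(2)_{0,4}$ is $0$ or $\fu(1)$.
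\item $\fh=\so(3)$, with $V=2\R^3+\R$.
\item $\fh=\so(3)$ or $\fg_2$, with $V$ irreducible, or $\fh=\su(3)$, with $V=\C^3+\R$.
\end{enumerate}
Those conjugate into $\so(4)_{3,4}$ are (1)--(5).
\end{lemma}

We write $\su_3^\pm$ for either of $\su(3)$, $\su(2,1)$, and $\ssp_2^\pm$ for either of $\ssp(2)$, $\ssp(1,1)$. The real simple Lie algebras of dimension less than 14 are $\su(2)$, $\ssl(2,\R)$, $\ssl(2,\C)$ and the real forms of $A_2$ and $B_2$, of dimensions 8 and 10. By looking at maximal compact subalgebras one finds all copies of $\su(2)$ in these real forms, up to automorphisms, and the resulting decompositions:
\begin{equation}\label{su2}
\begin{array}{ll}
\su(2)\subset\su_3^\pm & \R^3+\HH+\R,\\
\so(3)\subset\su(3),\ \ssl(3,\R) & \R^3+\R^5,\\
\ssp(1)\subset\ssp_2^\pm & \R^3+\HH+3\R,\\
\so(3)\subset\so(5),\ \so(4,1),\ \so(3,2)\quad & 3\R^3+\R,\\
\so(3)_{\rm irr}\subset\so(5) & \R^3+\R^7.
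\end{array}
\end{equation}

\section{Homogeneous manifolds of finite volume admitting invariant $\tilde G_2$-structures}

In this section $M$ is a connected manifold with a $\tilde G_2$-structure $\phi$ of finite volume. The group $\Aut(M,\phi)$ is closed in the isometry group, so it is a Lie group. We assume that it is transitive.

\subsection{Reduction to a representation problem}

Put $G=\Aut(M,\phi)^0$, $M=G/H$ and $V=\fg/\fh$. We pull back $\phi$ and the metric at the base point to $\fg$, keeping the notation. Both forms have kernel $\fh$, and $\fh$ contains no nonzero ideal of $\fg$. Fix a Levi decomposition
$$\fg=(\fk\oplus\fl_n)\ltimes\fr,$$
where $\fk$ is compact and $\fl_n$ has no compact ideal. Let $\fn\supset[\fg,\fr]$ be the nilradical, and put $\fg_n=\fl_n\ltimes\fr$. We use the following theorem, which holds for the isometry algebra of any pseudo-Riemannian manifold of finite volume and for its subalgebras.

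\begin{theorem}[{\cite[Theorem A and Corollary 2.2]{BGZ}}]\label{bgz}
The form $\la\,,\ra$ on $\fg$ is invariant under $\ad\fg_n$. Its restriction to $\fg_n$ is invariant under $\ad\fg$.
\end{theorem}

In particular $[\fg_n,\fh]\subset\fh$, and $\ad$ induces a representation $\tau:\fg_n\to\so(V)$. The next lemma is the usual Gauss map argument, cf.\ \cite[\S2]{BGZ}, applied to $\phi$.

\begin{lemma}\label{rec}
If $X\in\fg_n$ and $\tau(X)$ is nilpotent, then $\tau(X)\in\tilde\fg_2$.
\end{lemma}

\begin{proof}
Evaluating $\phi$ on fundamental vector fields gives an equivariant map $\Phi:M\to\Lambda^3\fg^*$. By Poincar\'e's theorem, the recurrent points of the flow $\exp tX$ are dense in $M$. A recurrent vector of a linear flow $e^{tB}$ is a sum of complex eigenvectors of $B$, so it is annihilated by the nilpotent part of $B$. By continuity, the nilpotent part of $\ad X$ annihilates $\Phi(p)$ for every $p\in M$. Since $\ad X$ preserves $\fh$, so does its nilpotent part, and the latter induces on $V$ the nilpotent part of $\tau(X)$. This is $\tau(X)$ itself.
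\end{proof}

\begin{proposition}\label{p1}
We have $\fl_n=0$.
\end{proposition}

\begin{proof}
The ideal $\fl_n\cap\fh$ of $\fl_n$ generates an ideal of $\fg_n$ which is contained in $\fh$ and is invariant under $\fk$. This is an ideal of $\fg$, so it vanishes. Thus $\fl_n$ embeds in $V$. As $\fl_n$ is spanned by nilpotent elements, $\tau(\fl_n+\fn)\subset\tilde\fg_2$.

Suppose that $\fl_n\ne0$, and complexify all spaces. Since $\dim\fl_n\le7$, it has an ideal $\fa\cong\ssl(2,\C)$. The $\fa$-module $V/\fa$ is nontrivial, since otherwise $\tau(\fa)$ would contain a semisimple element of rank 2. As $[\fa,\fg]\subset\fa+\fn$, there is a nontrivial irreducible submodule $W\subset\fn$ which embeds in $V/\fa$. The equality $[W,\fa]=W$ shows that $\tau$ is nonzero on $W$. So $W$ also embeds in $\fg_2^\C$.

Now $\tau(\fa)$ normalizes $\tau(\fn)$, a nonzero algebra of nilpotent elements. It therefore lies in a proper parabolic subalgebra \cite[\S30.3]{Hum}, and is conjugate to the $\ssl_2$-subalgebra of a root. Denote irreducible modules by their dimensions. For a long root $V=2+2+1+1+1$, which does not contain $\fa$. For a short root $V=3+2+2$, so $\dim W=2$. But then $\fg_2^\C=4+4+3+1+1+1$ does not contain $W$.
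\end{proof}

\begin{proposition}\label{p2}
The center $\fz(\fr)$ of $\fr$ is central in $\fg$.
\end{proposition}

\begin{proof}
For $X\in\fz(\fr)$ we have $(\ad X)^2=0$. By Lemmas \ref{rec} and \ref{rank2}, $\tau(\fz(\fr))=z\wedge U$. Suppose that this space is nonzero. Its elements kill the image of $\fr$ in $V$, so the hyperplane $P=\{Y\in\fg\mid\la Y,z\ra=0\}$ contains $\fr$. The set
$$Q=\{Y\in\fg\mid [Y,\fz(\fr)]\perp P\}$$
contains $P$, because $z\wedge U$ maps $z^\perp$ into $\R z$. It is a subalgebra by the Jacobi identity, because $\fz(\fr)$ is an ideal. The compact semisimple algebra $\fg/\fr$ has no subalgebra of codimension one, so $Q=\fg$. Then all elements of $\tau(\fz(\fr))$ are skew maps of rank at most one, and so they vanish. Thus the ideal $[\fg,\fz(\fr)]$ lies in $\fh$ and is zero.
\end{proof}

\begin{proposition}\label{p3}
We have $[\fk,\fr]=0$.
\end{proposition}

\begin{proof}
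By Theorem \ref{bgz}, $\fr_0=\fr\cap\fr^\perp$ is an ideal of $\fg$, and the ideal $[\fr,\fr_0]$ is orthogonal to $\fg$. So $[\fr,\fr_0]=0$, and $\fr_0$ is central in $\fg$ by Proposition \ref{p2}.

Suppose that $W=[\fk,\fr]\neq0$. The decomposition $\fr=W\oplus\fr^\fk$ is orthogonal and $\fr_0\subset\fr^\fk$. Hence $W$ is nondegenerate, and it embeds in $V$ and in $\fr/\fr_0$. Let $\fk_1$ be the sum of the simple ideals of $\fk$ which act nontrivially on $W$.

Let $Y+X\in\fh$, with $Y\in\fk$ and $X\in\fr$. Then $[Y+X,\fr]\subset\fh\cap\fr\subset\fr_0$. The images of $\fk$ and $\fr$ in $\gl(\fr/\fr_0)$ are a Levi factor and the radical of the image of $\fg$, so they meet in zero. Thus $Y$ acts trivially on $\fr/\fr_0$ and has no component in $\fk_1$. It follows that $\fh+\fr$ has codimension at least $\dim\fk_1\ge3$ in $\fg$. So the image of $\fr$ in $V$ has dimension at most 4.

A nontrivial real $\fk$-module has dimension at least 3, so $W$ is irreducible. It lies in $\fn$ but not in $[\fn,\fn]$, since otherwise $\fk$ would act trivially on $\fn/[\fn,\fn]$ and hence on $\fn$. Therefore $[W,W]\subset\fr^\fk\perp W$, and the image of $[W,W]$ in $V$ has dimension at most one. Now
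$$\la[Y,X],X'\ra=\la Y,[X,X']\ra\qquad(Y\in\fk_1,\ X,X'\in W)$$
shows that the map $\fk_1\to\so(W)$ has rank at most one. This is impossible, since it is injective.
\end{proof}

\begin{proposition}\label{p4}
The radical $\fr$ is central in $\fg$.
\end{proposition}

\begin{proof}
We now have a direct sum of ideals $\fg=\fk\oplus\fr$. Replace the bracket on $\fk$ by zero. The result is a solvable Lie algebra whose inner derivations are the maps $\ad X$, $X\in\fr$. They preserve $\fh$, so $V$ becomes a solvable Lie algebra with $\ad V=\tau(\fr)$. By Lemmas \ref{rec} and \ref{solv}, $\tau(\fr)=0$. So the ideal $[\fg,\fr]$ lies in $\fh$ and is zero.
\end{proof}

\subsection{Classification theorem}

\begin{theorem}\label{thmA}
Let $(M,\phi)$ be a connected homogeneous $\tilde G_2$-manifold of finite volume.

a) The manifold $M$ and the group $\Aut(M,\phi)^0$ are compact. In particular, $M$ is one of the homogeneous spaces of compact groups classified in \cite{LM}.

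b) A connected Lie group which acts effectively and transitively on $(M,\phi)$ is compact, unless its Lie algebra is $2\su(2)\oplus\R$ and its closure in $\Aut(M,\phi)$ has Lie algebra $2\su(2)\oplus\R^2$.

c) The full group $\Aut(M,\phi)$ is compact, unless its Lie algebra is $\R^7$ or $\su(2)\oplus\R^4$.
\end{theorem}

\begin{proof}
a) By Propositions \ref{p1} and \ref{p4}, $\fg=\fk\oplus\fz$ with $\fz$ central. The connected subgroup $K$ with Lie algebra $\fk$ is compact and contains $[G,G]$. So $G/KH$ is an abelian Lie group with finite Haar measure, hence compact. The fibers of $M\to G/KH$ are $K$-orbits, so $M$ is compact. Since $\Ad(G)$ is compact, $G$ preserves a Riemannian metric on $M$. The isometries of this metric which preserve $\phi$ form a compact group, and its identity component is $G$.

For the other parts we make an observation. Let a compact group act effectively and transitively on $(M,\phi)$, with Lie algebra $\fg'$ and isotropy algebra $\fh'$. Suppose that the center of $\fg'$ has dimension at least 2. The center embeds in the fixed space $V^{\fh'}$. By Lemma \ref{sub}, either $\fh'=0$, or $\dim V^{\fh'}=3$ and $\fh'$ is $\R$ or $\su(2)_{0,4}$. Counting dimensions, we see that $(\fg',\fh')$ is one of
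\begin{equation}\label{four}
(\R^7,0),\quad(\su(2)\oplus\R^4,0),\quad(2\su(2)\oplus\R^2,\R),\quad(\su(3)\oplus\R^2,\su(2)).
\end{equation}

b) Let $\fg''$ be the Lie algebra of a transitive connected subgroup of $G$ which is not closed, and let $\fg'$ be that of its closure. Then $[\fg',\fg']\subset\fg''\ne\fg'$, and $\fg''/[\fg',\fg']$ generates a proper dense subgroup of a torus. So the center of $\fg'$ has dimension at least 2. As $\fg'=\fg''+\fh'$, we have $\fh'\not\subset[\fg',\fg']$. Only the third pair in (\ref{four}) remains, and $\fg''=2\su(2)\oplus\R$.

c) Let $\Gamma\subset\Aut(\fg)$ be the adjoint image of the full isotropy group. If $\Gamma$ is bounded, then $\Aut(M,\phi)$ preserves a Riemannian metric and is compact as in a). Suppose that $\Gamma$ is unbounded. It is bounded on $\fk$ and preserves a lattice in $\fz$. So $\dim\fz\ge2$, and $(\fg,\fh)$ is in (\ref{four}).

The Zariski closure of $\Gamma$ is a non-compact real algebraic group. Its Lie algebra therefore contains an element $\delta\neq0$ with real eigenvalues. This is a derivation of $\fg$ which annihilates $\phi$. It vanishes on $\fk$, because all derivations of $\fk$ are elliptic. So it induces a nonzero element of $\tilde\fg_2$ with image in $\fz\subset V^\fh$. For the last two pairs in (\ref{four}), Lemma \ref{rank2}(i) would make $\fz$ a totally null plane in the nondegenerate 3-space $V^\fh$. This is impossible.
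\end{proof}

\section{Homogeneous manifolds admitting invariant $G_2$-structures}

In this section $G$ is any connected Lie group which acts effectively on $G/H$ and preserves a $G_2$-structure. In subsection 4.1 we divide the pairs $(\fg,\fh)$ into two classes. These are determined in subsections 4.2 and 4.3, and the result is summarized in subsection 4.4.

\subsection{Reduction to a representation problem}

The group $H$ lies in the isotropy group of a Riemannian metric, which is compact. So $(\fg,\fh)$ is admissible in the following sense.

\begin{definition}
A pair $\fh\subset\fg$ is \emph{admissible} if $V=\fg/\fh$ has dimension 7, $\ad\fh$ preserves an inner product on $\fg$, and $\fh$ acts faithfully on $V$ as a subalgebra of $\fg_2$. It is \emph{of group type} if $\fg=\fh\ltimes\fm$ for an ideal $\fm$.
\end{definition}

By a theorem of Mostow \cite{Mos}, a compact group of automorphisms of a Lie algebra preserves a Levi subalgebra. For an admissible pair we fix an $\fh$-invariant Levi decomposition $\fg=\fl\ltimes\fr$, and write $X=X_\fl+X_\fr$.

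\begin{lemma}\label{levi}
a) For $X\in\fh$, the element $X_\fr$ commutes with $\fl$, and $\ad X_\fl$, $\ad X_\fr$ are elliptic. We have $[\fh,\fh]\subset\fl$. If $0\neq X\in\fh\cap[\fg,\fg]$, then $X_\fr$ is central in $\fg$ and $X_\fl\ne0$.

b) The pair is of group type if and only if both of the following hold:
\begin{enumerate}
\item[(i)] the center of $\fh$ meets $[\fg,\fg]$ in zero;
\item[(ii)] each simple ideal of $\fh$ projects isomorphically onto some simple ideal of $\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $[X_\fr,\fl]\subset\fl\cap\fr=0$. So $X\mapsto X_\fr$ is a homomorphism, and it kills the semisimple algebra $[\fh,\fh]$. The element $X_\fl$ is elliptic on $\fl$, hence on every $\fl$-module. It commutes with $X$, so $\ad X_\fr$ is elliptic too. If $X\in[\fg,\fg]$, then $X_\fr\in[\fg,\fr]$ is also ad-nilpotent, hence central. Finally, $\fh$ contains no nonzero central element of $\fg$.

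b) Group type means that there is a homomorphism $\fg\to\fh$ which is the identity on $\fh$. This implies (i) and (ii). Conversely, (i) gives a homomorphism from $\fg$ onto the center of $\fh$ which extends the projection of $\fh$. Condition (ii) gives the same for each simple ideal of $\fh$, because the other ideals commute with it. The sum of these maps is the required homomorphism.
\end{proof}

\subsection{Pairs which are not of group type}

We use the following notation.

The letters $\fs,\fs_1,\fs_2$ stand for $\su(2)$ or $\ssl(2,\R)\cong\su(1,1)$. The letter $\fs'$ stands for one of these or for the Euclidean algebra $\fe(2)$. In each of them $J$ is an element such that $\ad J$ has eigenvalues $0,\pm i$. A subscript on $J$ indicates the summand. The letter $\fb$ stands for either of the two Lie algebras of dimension 2.

Let $U$ be a 4-dimensional real $\fs$-module on which $J$ is invertible. Thus $U=\C^2$, or $\fs=\ssl(2,\R)$ and $U=S^3\R^2$. For an invariant 2-form $\om$ and an equivariant endomorphism $A$ of $U$, put
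$$\fr(U,\om,A)=U\oplus\R e,\qquad [x,y]=\om(x,y)e,\quad[e,x]=Ax.$$
We consider only those $(\om,A)$ which give a solvable Lie algebra. This is so if $\om=0$ or $A=0$. If both are nonzero, then $A$ is nilpotent, and the Jacobi identity $\om\wedge A=0$ shows that $\om$ has rank 2 and $\ker\om\subset\ker A$. Then $\fs=\ssl(2,\R)$, $U=2\R^2$, and we get just one more algebra, the free 3-step nilpotent algebra on two generators.

In Table 1, $\ft$ is the diagonal Cartan subalgebra of $\su_3^\pm$. In semidirect products, $\R^k$ and $\C^2$ are abelian ideals, irreducible under the Levi factor, on which a summand $\fb$ or $\R$ acts through an arbitrary real character. The element $I$ acts as a complex structure. In 2c and 4c it is multiplication by $i$ on $\C^2$; in 2c we require $[I,e]=0$ and the $I$-invariance of $\om$ and $A$. In 3b and 4a it is the element of $\su_3^\pm$ which commutes with $\su(2)$ and has weight 1 on the summand $\HH$ in (\ref{su2}). We denote by $\ssp(1)'$ the centralizer of $\ssp(1)$ in $\ssp_2^\pm$, and by $\Delta$ a diagonal embedding. Finally $\eps\in\{0,1\}$, and in 1e and 2c we allow $\eps=1$ only if $A=0\ne\om$.

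\begin{center}
\textsc{Table 1}
$$
\begin{array}{lll}
\text{Case}&\fg&\fh\\ \hline
\text{1a}&\su_3^\pm&\text{any line in }\ft\\
\text{1b}&\ssl(3,\R)&\so(2)\\
\text{1c}&(\ssl(2,\R)\ltimes\R^2)\oplus\fs&\R(2J_1+kJ_2),\ k=1,3\\
\text{1d}&\fs\ltimes\R^5&\R J\\
\text{1e}&\fs\ltimes\fr(U,\om,A)&\R(J+\eps e)\\
\text{1f}&\fs_1\oplus\fs_2\oplus\fb&\R(J_1+J_2)\\
\text{1g}&\ssl(2,\C)\oplus\fb&\so(2)\\
\text{1h}&(\fs\oplus\fb)\ltimes\R^3&\R J\\ \hline
\text{2a}&\su_3^\pm\oplus\R&\text{the graph of a linear map }\ft\to\R\\
\text{2b}&\fs_1\oplus\fs_2\oplus\fs'&\{\sum x_iJ_i\mid x_1+x_2+x_3=0\}\\
\text{2c}&(\fs\oplus\R I)\ltimes\fr(\C^2,\om,A)&\R(J+\eps e)\oplus\R I\\ \hline
\text{3a}&\su_3^\pm\oplus\fb&\su(2)\\
\text{3b}&\su_3^\pm\oplus\fs'&\su(2)\oplus\R(I+2J),\ J\in\fs'\\
\text{3c}&\ssp_2^\pm&\ssp(1)\\
\text{3d}&\ssp_2^\pm\oplus\R e&\ssp(1)\oplus\R(J+\eps e),\ J\in\ssp(1)'\\
\text{3e}&\ssp_2^\pm\oplus\ssp(1)'&\ssp(1)\oplus\Delta\ssp(1)'\\
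\text{3f}&(\so(4)\oplus\R)\ltimes\R^4&\fu(2)\subset\so(4)\\ \hline
\text{4a}&\su_3^\pm\oplus\su(2)&\Delta\su(2)\oplus\R I\\
\text{4b}&\ssl(2,\C)\ltimes\C^2&\su(2)\\
\text{4c}&(\ssl(2,\C)\oplus\R I)\ltimes\C^2&\su(2)\oplus\R I\\ \hline
\text{5}&\so(5),\ \so(4,1),\ \so(3,2),\ \so(3,1)\ltimes\R^{3,1}&\text{the standard }\so(3)\\ \hline
\text{6a}&\so(5)&\so(3)_{\rm irr}\\
\text{6b}&\su(4),\ \su(3,1),\ \fg_2\oplus\R&\su(3)\\
\text{6c}&\so(7)&\fg_2
\end{array}
$$
\end{center}

\begin{proposition}\label{nongroup}
The admissible pairs which are not of group type are exactly those in Table 1.
\end{proposition}

\begin{proof}
In each row the isotropy representation is the one in Lemma \ref{sub} with the same number. For example, in 1c, 1d, 1e the weights are $(2,1,k)$, $(1,1,2)$, and $(1,\frac12,\frac12)$ or $(1,\frac12,\frac32)$. In each row condition (i) or (ii) of Lemma \ref{levi} fails.

Conversely, let $(\fg,\fh)$ be admissible and not of group type. Then $\fh\neq0$, and we go through the possibilities in Lemma \ref{sub}. If $\fh$ is abelian, then (i) fails, and we fix $0\ne X\in\fh\cap[\fg,\fg]$. By Lemma \ref{levi}, $\ad X=\ad X_\fl\neq0$.

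\medskip
\emph{Possibility 1, regular case, and possibility 2.}
The centralizer $\fc$ of $\fh$ contains $\fh$ as a central hyperplane, so it is abelian. Hence $\fc\cap\fl$ is a Cartan subalgebra of $\fl$. Put $\fc_\fr=\fc\cap\fr$. Since $\dim\fg/\fc=6$, the number $p$ of positive roots of $\fl^\C$ is 1, 2 or 3. If $\dim\fh=2$, then $\fl$ has no ideal $\ssl(2,\C)$, since it would give a repeated nonzero weight.

Let $p=3$. Then $\fr\subset\fc$ commutes with a Cartan subalgebra of $\fl$, so $\fr$ is central. The type of $\fl^\C$ is $A_2$ or $3A_1$. If $\dim\fh=1$, then $\dim\fg=8$, and we get 1a and 1b. If $\dim\fh=2$, then $\fh$ projects injectively to $\fl$. Type $A_2$ gives 2a. Type $3A_1$ gives 2b with $\fs'$ simple, as the sign of each $J_i$ can be changed by an automorphism.

Let $p=2$. If $\dim\fh=1$, then $\fc\subset\fl$, and $\fr$ is a nontrivial 2-dimensional $\fl$-module. So $\fg=(\ssl(2,\R)\ltimes\R^2)\oplus\fs$. A generator $2J_1+kJ_2$ with $k>0$ has weights $(2,1,k)$, which forces $k=1$ or $3$. This is 1c. If $\dim\fh=2$, then $\fl=\fs_1\oplus\fs_2$ has weights $0,\pm a,\pm b$, and the 3-dimensional algebra $\fr$ has weights $0,\pm c$. No two weights of $\fr$ differ by $a$ or $b$, so $[\fl,\fr]=0$. Then the solvable algebra $\fr$ has a nonzero elliptic inner derivation, so $\fr=\fe(2)$. This is 2b.

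Let $p=1$, so that $\fl=\fs$ and we may take $X_\fl=J$. Suppose that $\dim\fh=1$. Then $\fr$ is a 5-dimensional $\fs$-module on which $J$ has a one-dimensional kernel. So $\fr$ is $\R^5$, $\R^3+\R^2$ or $U+\R e$. In the first case $\fr$ is irreducible, hence abelian, and we get 1d. The second case has weights $(1,1,\frac12)$, which are not allowed. In the third case the weights of $J$ on $U$ lie in $\frac12+\Z$. So $[U,U]\subset\R e$ and $[e,U]\subset U$, that is, $\fr=\fr(U,\om,A)$. The element $X_\fr\in\R e$ is central and lies in $[\fg,\fg]$, so it vanishes unless $A=0\neq\om$. Rescaling $e$ gives 1e.

Suppose that $p=1$ and $\dim\fh=2$, and let $\pm a$ be the nonzero weights of $\fs$. The line $\fh\cap\fr$ is the kernel of $a$. So it is spanned by an element $I$ with $b(I)=-c(I)=1$, which commutes with $\fs$. Thus $\fr=\fc_\fr\oplus U$ is an $\fs$-invariant decomposition, where $U=[I,\fr]\cong\C^2$ and $\dim\fc_\fr=2$. The element $J$ acts trivially on $\fc_\fr$, and nontrivially on $U$ because $b(X)+c(X)\ne0$. Hence $[\fs,\fc_\fr]=0$, and $U$ is the standard module. So $\fc_\fr$ acts on $U$ by complex scalars. The weights of $I$ show that $[U,U]\subset\fc_\fr$. The space $[U,U]$ consists of ad-nilpotent elements, so it does not contain $I$. Choose $e$ with $\fc_\fr=\R I\oplus\R e$ and $[U,U]\subset\R e$. Since $X_\fr\in\fc_\fr\cap[\fg,\fg]=[U,U]$, we get 2c.

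\medskip
\emph{Possibility 1, singular case.}
Let $X$ have weights $(1,1,0)$, and let $\fl_1$ be the ideal of $\fl$ generated by $X_\fl$. Since $\dim\fg=8$ and $\ad X$ has rank 4, $\fl_1$ is a real form of $A_2$, or $\fs_1\oplus\fs_2$, or $\ssl(2,\C)$, or $\fs$. In the first case $\fg=\fl_1$ and the pair is in 1a. In the next two cases $X_\fl$, and hence $\fl_1$, acts trivially on $\fg/\fl_1$. So $\fg=\fl_1\oplus\fb$.

If $\fl_1=\fs$, the weights of $X_\fl=J$ show that $\fg=\fs+\R^3+\fb$ as an $\fs$-module, where $\fb$ is the 2-dimensional centralizer of $\fs$. So $\fl=\fs$ and $\fr=\R^3+\fb$. As $\Lambda^2\R^3\cong\R^3$ and $\fr$ is solvable, $[\R^3,\R^3]=0$. By Schur's lemma $\fb$ acts on $\R^3$ by real scalars.

In the last three cases $X_\fr$ is a central element of $\fb$ lying in $[\fb,\fb]$. So $X_\fr=0$, and we get 1f, 1g and 1h.

\medskip
In possibilities 3, 4 and 6 we use the following remark. An irreducible submodule of multiplicity one in $\fg$, for a subalgebra of $\fh$, lies either in $\fr$ or in a simple ideal of $\fl$.

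\medskip
\emph{Possibility 3.}
Put $\fa=\su(2)_{0,4}$. As an $\fa$-module, $\fg=\fa+W+\fc$, where $W\cong\HH$ and $\fc$ is the centralizer of $\fa$. We have $\dim\fc=3+\dim\fh_1$.

Suppose that $W$ lies in a simple ideal $\fl_1$ of $\fl$. The projection of $\fa$ to $\fl_1$ is a copy of the adjoint module, so it equals $\fa$. Then $\fa$, and hence $\fl_1$, acts trivially on $\fg/\fl_1$. So $\fg=\fl_1\oplus\fq$ for an ideal $\fq$. Since $7\le\dim\fl_1\le13$, the list (\ref{su2}) gives $\fl_1=\su_3^\pm$ or $\ssp_2^\pm$. As $\fh_1$ is faithful on $W$, it projects injectively to the centralizer of $\fa$ in $\fl_1$, which is $\R I$ or $\ssp(1)'$.

For $\su_3^\pm$ we have $\dim\fq=2+\dim\fh_1$. If $\fh_1=0$ we get 3a. Otherwise $\fh_1=\R(I+Y)$, where $Y\in\fq$ has eigenvalues $0,\pm2i$ on $\fq$. So $\fq=\fs'$ and $Y=2J$, which is 3b. For $\ssp_2^\pm$ we have $\dim\fq=\dim\fh_1$. The cases $\fh_1=0$ and $\fu(1)$ give 3c and 3d. If $\fh_1=\su(2)$, then $V\cong W+\fq$, so $\fh_1$ projects nontrivially to $\fq$. This is 3e.

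Suppose that $W\subset\fr$. Then $\fl=\fa\oplus(\fl\cap\fc)$, and $\fl\cap\fc$ acts on $W$ through a homomorphism to $\su(2)_{3,4}$. If $\fh_1=\su(2)$, this homomorphism is bijective on $\fh_1$. So (i) and (ii) hold if $\fh_1$ is $0$ or $\su(2)$. Hence $\fh_1=\R X$ with $X\in[\fg,\fg]$, and $X_\fl\in\fl\cap\fc$ acts nontrivially on $W$. Since $\dim\fc=4$, we get $\fl=\so(4)$, $W=\R^4$ and $\fr=W+\R e$. The module $\Lambda^2\R^4$ has no summand in common with $\fr$, so $[W,W]=0$. The element $e$ acts on $W$ by a real scalar, and $X_\fr\in\R e\cap[\fg,\fg]=0$. This is 3f.

\medskip
\emph{Possibility 4.}
Put $\fa=\su(2)_{3,4}$. As an $\fa$-module, $\fg=\fa+\R^3+W+\fh_1$ with $W\cong\HH$. Suppose that $W$ lies in a simple ideal $\fl_1$ of $\fl$. This ideal also contains a copy of $\fa$, and it has at most one trivial summand. By (\ref{su2}), $\fl_1=\su_3^\pm$ and $\fh_1=\R I$. The 3-dimensional real $\fl_1$-module $\fg/\fl_1$ is trivial, so $\fg=\fl_1\oplus\fq$. As $\fa$ acts nontrivially on $\fq$, we get 4a.

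Suppose that $W\subset\fr$. There is no semisimple algebra of dimension 4 or 7, so $\fl$ is $\fa$ or $\fa+\R^3$, and $\fh_1\subset\fr$. Then (i) holds by Lemma \ref{levi}a), so (ii) fails. Since $\fa$ projects nontrivially to every simple ideal of $\fl$, we get $\fl=\ssl(2,\C)$. It commutes with $\fh_1$, and $W=\C^2$ is the complementary submodule of $\fr$. The $\fa$-module $\Lambda^2W$ does not contain $W$, so $[W,W]\subset\fh_1\cap[\fg,\fg]=0$. By Schur's lemma $\fh_1$ acts by imaginary scalars. This gives 4b and 4c.

\medskip
\emph{Possibility 5.}
Here $\fg=3\R^3+\R$, so $\fh$ projects nontrivially to every simple ideal of $\fl$. As (ii) fails, none of these has dimension 3. By (\ref{su2}), $\fl$ is $\so(5)$, $\so(4,1)$, $\so(3,2)$ or $\ssl(2,\C)=\so(3,1)$. In the last case the $\fl$-module $\fr$ restricts to $\R^3+\R$ on $\fh$. So it is the irreducible module $\R^{3,1}$, and it is abelian. This is row 5.

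\medskip
\emph{Possibility 6.}
Here $\fg$ is $\fh+W$ or $\fh+W+\R$, where $W$ is irreducible and not isomorphic to $\fh$. If $W\subset\fr$, then $\fl=\fh$ and the pair is of group type. So $W$ lies in a simple ideal $\fl_1$ of $\fl$, which contains $\fh$ as in possibility 3. For $\fh=\so(3)$ we get 6a from (\ref{su2}). For $\fh=\su(3)$, $\fl_1$ is a real form of $G_2$ or $A_3$ whose maximal compact subalgebra contains $\su(3)$. This gives 6b. For $\fh=\fg_2$, it is a real form of $B_3$ or $C_3$. The maximal compact subalgebras of the non-compact forms do not contain $\fg_2$, and neither does $\ssp(3)$. This gives 6c.
\end{proof}

\subsection{Pairs of group type}

A pair of group type is given by a 7-dimensional Lie algebra $\fm$ and an algebra $\fh$ of derivations of $\fm$ which is conjugate into $\fg_2$. A nonzero $\fh$ exists if and only if $\fm$ has a nonzero elliptic derivation $D$ with weights $(a,b,c)$, $a+b+c=0$. We call such a $D$ a \emph{$G_2$-derivation}.

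We need some nilpotent algebras, each equipped with a derivation $D$. We write $\C_k$ for a plane of weight $k$, and $\fq=\fq^1\supset\fq^2\supset\cdots$ for the lower central series.

For a real space $F$ of Hermitian forms on $\C^2$ with $\dim F\le3$, let $\fn_F=\C^2\oplus F^*$. Here $F^*$ is central and $[x,y](f)=\operatorname{Im}f(x,y)$. The derivation $D$ is $i$ on $\C^2$ and $0$ on $F^*$.

Let $\ff$ be the free 4-step nilpotent algebra generated by the plane $\C_1$. Its homogeneous components are $\C_1$, $\R e$, $\C_1$ and $\R+\C_2$. Let $\fn_5$, $\fn_6$, $\fn_7$ be its quotients by the subspaces $\R+\C_2$, $\C_2$, $\R$ of the last component. In $\C\ltimes\fn_5$, the element $w\in\C$ maps a generator $x$ to $[e,w\bar x]$ and kills $[\fn_5,\fn_5]$. We give $\C$ the weight 2.

On $\C^3$ and on the complex Heisenberg algebra $\heis_3(\C)$, viewed as real Lie algebras, we take $D=\operatorname{diag}(ia,ib,i(a+b))$ for any real $a,b$ with $ab(a+b)\ne0$.

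\begin{lemma}\label{inv}
A non-abelian nilpotent algebra $\fq$ of dimension at most $6$ with an invertible elliptic derivation is $\heis_3(\C)$, with $D$ as above.
\end{lemma}

\begin{proof}
All quotients $\fq^k/\fq^{k+1}$ have even dimension. With two generators the second quotient would be a line. So the dimensions are $4,2$. The bracket is an equivariant map from $\Lambda^2(\C_a+\C_b)=2\R+\C_{a+b}+\C_{a-b}$ onto a plane of nonzero weight. Since $|a+b|\ne|a-b|$, after changing the sign of $b$ if necessary it is the projection to $\C_{a+b}$.
\end{proof}

\begin{center}
\textsc{Table 2}\\[4pt]
\begin{tabular}{lp{0.8\textwidth}}
Case&$\fm$\\ \hline
I&$\fs\ltimes\R^4$, for an arbitrary 4-dimensional real representation of $\fs$\\
II&$\fs_1\oplus\fs_2\oplus\R$; \ $\ssl(2,\C)\oplus\R$; \ $(\fs\oplus\R)\ltimes\R^3$, with the conventions of Table 1\\
III&$\fs\oplus(\fb\ltimes\C)$; \ $\fs\oplus(\R\ltimes\heis_3(\R))$, where $\fb$ and $\R$ act by complex scalars on $\C$ and on a generating plane of $\heis_3(\R)$\\
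IV&$\R\ltimes\fq$ for a derivation commuting with $D$, or the central extension of $\fq$ by a $D$-invariant real 2-cocycle, where $\fq=\C^3$ or $\heis_3(\C)$\\
V&$\fn_7$; \ $\C\oplus\fn_5$; \ $\C\ltimes\fn_5$\\
VI&the extensions (\ref{ext}) of $\fq=\fn_F$, $\fn_5$ or $\fn_6$
\end{tabular}
\end{center}

In row VI all derivations of $\fq$ that are used commute with $D$, and
\begin{equation}\label{ext}
\fm=\begin{cases}
\fq&\text{if }\dim\fq=7,\\
\R\ltimes\fq&\text{if }\dim\fq=6,\\
\R Y_1+\R Y_2+\fq,\quad [Y_1,Y_2]=\kappa Y_2+\nu e&\text{if }\dim\fq=5,\\
\fc\ltimes\C^2,\quad\fc\text{ any 3-dimensional Lie algebra}&\text{if }\dim\fq=4.
\end{cases}
\end{equation}
In the third line $e$ spans the kernel of $D$ on $\fq$, and $\kappa,\nu\in\R$. The $Y_i$ act on $\fq$ by derivations $\delta_i$ with $[\delta_1,\delta_2]=\kappa\delta_2+\nu\ad e$.

\begin{proposition}\label{group}
A 7-dimensional Lie algebra has a $G_2$-derivation if and only if it is in Table 2.
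\end{proposition}

\begin{proof}
In rows IV--VI we extend $D$ by zero, except that $\C$ has weight 2 in row V. In row II we take the inner derivations used in 1f, 1g and 1h. In row III we add the rotation of weight 1 to $\ad J$. In row I we take $\ad J$ if the module is $U$ or $\R^3+\R$. If it is $\R^2+2\R$ or $4\R$, we add to $\ad J$ a rotation of weight $\frac12$ on the trivial part.

Conversely, let $D$ be a $G_2$-derivation of $\fm$, and choose a $D$-invariant Levi decomposition $\fm=\fl\ltimes\fr$. Recall that $D\fr$ lies in the nilradical.

\medskip
\emph{The regular case.} Here $\ker D=\R e$. If $\fl\ne0$, then $\ker D$ contains a Cartan subalgebra of $\fl$. So $\fl=\fs$, and $\fr=D\fr$ is abelian by Lemma \ref{inv}. This is row I.

Let $\fm$ be solvable, and put $W=D\fm$. If $W$ is a subalgebra, it is a nilpotent ideal, and Lemma \ref{inv} gives row IV. Otherwise $\fm$ is nilpotent and $e\in\fm^2$. If $e$ is central, Lemma \ref{inv} applied to $\fm/\R e$ gives row IV again. So suppose that $e$ is not central, and let $e\in\fm^k\setminus\fm^{k+1}$. Then $\fm^{k+1}$ has positive even dimension, and $\dim\fm/\fm^k\le4$. By Lemma \ref{inv}, $k=2$.

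If $\fm$ has two generators, the quotients of its lower central series have dimensions $2,1,2,2$. So $\fm$ is the quotient of $\ff$ by an invariant line in the last component, that is, $\fm=\fn_7$.

If it has four generators, there is an invariant decomposition $\fm=U+\R e+\fm^3$, with $\dim U=4$ and $\fm^3$ a central plane. For $x,y\in U$ write $[x,y]=\om(x,y)e+\beta(x,y)$ and $[e,x]=Ax$. Here $\beta$ and $A$ take values in $\fm^3$, and $\om,A\ne0$. By the Jacobi identity, $\om$ has rank 2 and $\ker\om\subset\ker A$. So $A$ identifies $U/\ker\om$ with $\fm^3$. Scale $D$ so that these planes have weight 1. Then $\ker\om$ has weight 2. Since $\Lambda^2U=2\R+\C_1+\C_3$, the map $\beta$ is a complex multiple of $(w,x)\mapsto[e,w\bar x]$. Rescaling $w$ gives the other two algebras of row V.

\medskip
\emph{The singular case.} Let $D$ have weights $(1,1,0)$, so that $\fc=\ker D$ has dimension 3. Suppose first that $D\fl\neq0$. If $\dim\fl=6$, we are in row II. Otherwise $\fl=\fs$, with $D=\ad J$ on $\fs$. The $\fs$-module $\fr$ is $U$, $\R^3+\R$, $\R^2+2\R$ or trivial.

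In the first case $[\fr,\fr]=0$, as the weights of $J$ lie in $\frac12+\Z$, and we get row I. In the second case $[\R^3,\R^3]=0$ by solvability, and we get row II. In the third case the elliptic map $D-\ad J$ commutes with $\fs$, so it vanishes on $\R^2$. Then $D$ has the weight $\frac12$, which is impossible. In the last case $\fr=\fb+\C$, where $\C=D\fr$ and $\fb=\fc\cap\fr$ acts on $\C$ by complex scalars. The space $[\C,\C]\subset\fb$ is ad-nilpotent, so it acts trivially on $\C$. According as it is zero or not, we get the two families of row III.

Suppose now that $D\fl=0$. Then $W=D\fm\cong\C^2$ lies in the nilradical. We have $[W,W]\subset\fc$ and $[\fc,W]\subset W$, so $\fq=W+[W,W]$ is a nilpotent ideal. If $[[W,W],W]=0$, then $\fq=\fn_F$ for some $F$. Otherwise $\fq/\fq^2=\C_1$ and $\fq^3\ne0$. The weights of $\fq^k/\fq^{k+1}$ are then congruent to $k$ modulo 2, and the odd weights of $\fq$ are exhausted by $k=1,3$. So $\fq^5=0$ and $D\fq^4=0$, which means that $\fq=\fn_5$ or $\fn_6$. Choosing a complement to $\fq$ inside $\fc$ gives (\ref{ext}).
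\end{proof}

\subsection{Classification theorem}

\begin{theorem}\label{thmB}
Let a connected Lie group $G$ act effectively on $G/H$ and preserve a $G_2$-structure. Then exactly one of the following holds.

(A) The pair $(\fg,\fh)$ is in Table 1.

(B) We have $\fg=\fh\ltimes\fm$, where $\fh$ is an algebra of derivations of $\fm$ conjugate into $\fg_2$. The universal cover of $G/H$ is a Lie group with Lie algebra $\fm$, with a left-invariant $G_2$-structure. If $\fh=0$, then $\fm$ is an arbitrary 7-dimensional Lie algebra. The algebras $\fm$ which occur with $\fh\ne0$ are exactly those in Table 2.

Conversely, each of these pairs belongs to a simply connected homogeneous $G_2$-manifold, except for the pairs 1a and 2a with $\su_3^\pm=\su(3)$ in which $\fh\cap\su(3)$ is an irrational line of $\ft$.
\end{theorem}

\begin{proof}
The alternative follows from Propositions \ref{nongroup} and \ref{group}. In case (B) the ideal $\fm$ is complementary to every conjugate of $\fh$. So the simply connected group of $\fm$ acts locally freely and transitively, and it is the universal cover of $G/H$.

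For the converse let $G$ be simply connected, and let $H$ be the connected subgroup with Lie algebra $\fh$. If $H$ is closed, then $G/H$ carries an invariant definite 3-form, and we divide $G$ by the discrete kernel of the action. In case (B), $H$ is a factor of a semidirect product, so it is closed.

In case (A) we use Malcev's criterion \cite[Ch.~XVI]{Hoc}: if $H$ is not closed, then some $X\in\fh$ generates a subgroup whose closure is a torus not contained in $H$. Here $G=L\ltimes R$ with $R$ simply connected and solvable, and $\exp tX=\exp tX_\fl\exp tX_\fr$. So $X_\fr=0$, and $\fh\cap\fl$ generates a non-closed subgroup of $L$. In Table 1 this is possible only in rows 1a and 2a. The universal cover of $SU(2,1)$ contains no 2-torus, so only the stated exceptions remain. For these, the closure of $H$ contains a maximal torus of $SU(3)$ which is not contained in $H$.
\end{proof}

\begin{remark}
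a) A compact subgroup of $\tilde G_2$ is conjugate into $SO(4)_{3,4}\subset G_2$. So Theorem \ref{thmB} also describes the homogeneous $\tilde G_2$-manifolds whose linear isotropy group has compact closure. One omits rows 6a--6c, and in (B) one requires $\fh$ to be conjugate into $\so(4)_{3,4}$.

b) The entries with $\fg$ compact are the pairs found in \cite{LM,Rei}. Non-compact reductive entries of Table 1 appear in the case analysis of \cite{PR}, and row 4b is the space of Bryant's extremally Ricci-pinched structure \cite{Br2}.

c) We have not normalized the parameters in the tables, and the rows of Table 2 overlap. Unlike \cite{LM}, we do not enumerate the disconnected groups $H$ with a given Lie algebra.
\end{remark}

\section{Compact $\tilde G_2$-manifolds with non-compact groups of automorphisms}

We show that the transitivity in Theorem \ref{thmA} cannot be weakened to cohomogeneity one or to homogeneity of the metric, and that the exceptions in parts b) and c) occur.

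\subsection{Cohomogeneity one}
The subalgebra $\ssl(3,\R)\subset\tilde\fg_2$ acts on $V=\R^3+(\R^3)^*+\R$. Its matrix units $E_{12}$ and $E_{13}$ have the form $z\wedge x$ and $z\wedge y$, where $x,y,z$ span a totally null 3-space. Define a bracket on $V$ by $\ad u=\iota_u(z\wedge x\wedge y)$. This gives the sum of $\R$ and the free 2-step nilpotent algebra on three generators. Its simply connected group $N$ has a cocompact lattice $\Lambda$, and the right-invariant extension of $\phi$ descends to $M=N/\Lambda$.

Left translation by $g$ preserves this form if $\Ad g\in\tilde G_2$. For $u\perp z$, the map $\ad u$ is a combination of $z\wedge x$ and $z\wedge y$. So the ideal $z^\perp\cong\heis_3(\R)\oplus\R^3$ acts locally freely on $M$ by automorphisms, with orbits of dimension 6. Since it is nilpotent and not abelian, $\Aut(M,\phi)^0$ is not compact. Moreover the metric of $N$ is bi-invariant, so $N$ acts transitively on $M$ by isometries.

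\subsection{A non-compact transitive group}
Let $M=Sp(1)\times Sp(1)\times U(1)$. The adjoint action of the diagonal circle of $Sp(1)\times Sp(1)$ has weights $(2,2,0)$, so it preserves a left-invariant $\tilde G_2$-structure. For irrational $\alpha$, the formula
$$(g_1,g_2,t)\cdot(q_1,q_2,u)=(g_1q_1e^{i\alpha t},\,g_2q_2e^{i\alpha t},\,e^{it}u)$$
defines an effective transitive action of $Sp(1)\times Sp(1)\times\R$ which preserves this structure.

\subsection{Infinitely many components}
A long root subgroup $SL(2,\R)\subset\tilde G_2$ acts on $V$ as $\R^2+\R^2+3\R$. Identify $V$ accordingly with the Lie algebra of $M=T^2\times T^2\times K$, where $K=T^3$ or $SU(2)$, and extend $\phi$ by left translations. The diagonal action of $SL(2,\Z)$ on $T^2\times T^2$ preserves this form, fixes the identity, and is unbounded on the tangent space there. So $\Aut(M,\phi)$ is not compact for these homogeneous structures on $T^7$ and on $SU(2)\times T^4$.

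\end{document}
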